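\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{epigraph}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\begin{document}

\title[Galois groups of maximal abelian $p$-extensions]{The possible Galois groups of the maximal abelian $p$-extension of a field}
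\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be prime, and let $F$ range over the fields that contain a primitive $p$th root of unity (a primitive fourth root if $p=2$). We determine which countably based abelian pro-$p$ groups occur as the Galois group of the maximal abelian $p$-extension of $F$. Write the Pontryagin dual as $D\oplus R$, with $D$ divisible and $R$ reduced. Summands of order $2$ never appear. Apart from this, a group with $R$ unbounded occurs exactly when $D\neq0$, and a group with $R$ bounded occurs exactly when the number of different orders of cyclic summands of $R$ is at most the rank of $D$.

These restrictions on absolute Galois groups hold with no countability or finiteness hypothesis. For odd $p$ we also solve the corresponding problem for Hilbertian fields, with no assumption on roots of unity.
\end{abstract}


\maketitle

\epigraph{The essence of mathematics lies in its freedom.}{Georg Cantor}

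\section{Introduction and Main Theorems}\label{sec:intro}

\subsection{Background and motivation}

No description is known of the profinite groups that arise as the absolute Galois group $G_F$ of a field $F$. A natural first step is to ask the same question for the abelianization. Which abelian profinite groups have the form $\Gal(F^{\mathrm{ab}}/F)$? An abelian profinite group is the product of its Sylow subgroups, and so we fix a prime $p$ and consider the maximal abelian $p$-extension of $F$.

There are classical restrictions. Extending the theorem of Artin and Schreier \cite{AS}, Whaples \cite{Whaples} showed that a field with a cyclic extension of odd prime degree $p$ has a $\Z_p$-extension, and that a field with a cyclic quartic extension has a $\Z_2$-extension; see also Kuyk and Lenstra \cite{KL}. There are also computations for particular fields. Kubota \cite{Kubota} treated number fields in terms of Ulm invariants, and Fein and Schacher \cite{FS} studied the character groups of function fields. For number fields one already meets a feature that a general answer has to accommodate: there are only finitely many independent $\Z_p$-extensions, yet there are cyclic direct factors of infinitely many different orders.

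When $F$ contains a primitive $p$th root of unity and the maximal pro-$p$ quotient $G_F(p)$ is finitely generated, much more is now known. Pstr\k{a}gowski \cite{Pst} has recently proved Efrat's Elementary Type Conjecture, which builds all such groups from cyclic groups and Demu\v{s}kin groups. Their abelianizations can be read off from this description. Most fields, however, have infinitely many $p$th power classes, and there the abelianization may have a far more intricate structure. As far as we know, no characterization has been available beyond the finitely generated case. We give one for countably based groups.

\subsection{The main object of our study}

It is easier to work with the Pontryagin dual of the Galois group, namely the abelian $p$-group
\[
X(F):=\Hom_{\mathrm{cont}}(G_F,\QZ).
\]
The Galois group is countably based if and only if $X(F)$ is countable, as it is whenever $F$ is countable. Set $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$.

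Every abelian $p$-group can be written as $X=D\oplus R$, with $D$ divisible and $R$ reduced. The group $D$ is a direct sum of $\rank D$ copies of $\QZ$. For $X=X(F)$, this rank counts the independent $\Z_p$-extensions of $F$. We call $R$ \emph{bounded} if $p^nR=0$ for some $n$, and we put
\[
o(X)=\bigl|\{n\geq1 : X\text{ has a direct summand isomorphic to }\Z/p^n\Z\}\bigr|.
\]

Valuations are the familiar source of cyclic summands. Suppose that $k$ has characteristic $0$, absolute Galois group $\Z_p$, and exactly $q<\infty$ roots of unity of $p$-power order. Then
\[
X\bigl(k((t_1))\cdots((t_n))\bigr)\simeq \QZ\oplus(\Z/q\Z)^n.
\]
One valuation can thus supply many cyclic summands, but they all have the same order, and they come with a copy of $\QZ$. This suggests an inequality $o(X)\leq\rank D$. Number fields violate it, because local $\Z_p$-extensions can be approximated globally at every finite level without coming from global $\Z_p$-extensions. When $R$ is bounded that escape is closed. The difficulty is then a different one: an arbitrary field does not come with any valuations, and we must construct them from the group $X(F)$.

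\subsection{Main Results}

It turns out that the inequality always holds in the bounded case, and that the unbounded case is as free as the theorem of Whaples allows.

\begin{theorem}\label{th:main}
Let $F$ be a field that contains a primitive $p^*$th root of unity, and write $X=X(F)=D\oplus R$. Then $X$ has no direct summand of order $2$, and either
\begin{enumerate}
\item\label{it:bounded} $R$ is bounded and $o(X)\leq\rank D$; or
\item\label{it:unbounded} $R$ is unbounded and $D\neq0$.
\end{enumerate}
Conversely, every countable abelian $p$-group with these properties is isomorphic to $X(F)$ for some field $F\supset\Q(\mu_{p^*})$.
\end{theorem}

The converse follows from two realization theorems, neither of which requires countability.

\begin{theorem}\label{th:bounded}
Let $X=D\oplus R$ be an abelian $p$-group with no direct summand of order $2$. If $R$ is bounded and $o(X)\leq\rank D$, then $X\simeq X(F)$ for some field $F\supset\Q(\mu_{p^*})$.
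\end{theorem}

\begin{theorem}\label{th:free}
Let $X=D\oplus R$ be an abelian $p$-group of infinite cardinality $\kappa$ with no direct summand of order $2$. Suppose that $D\neq0$, and that $\dim_{\Fp}(p^nX)[p]=\kappa$ for all $n\geq0$. Then $X\simeq X(F)$ for some Hilbertian field $F\supset\Q(\mu_{p^*})$.
\end{theorem}

\begin{corollary}\label{cor:hilb}
Let $X=D\oplus R$ be an abelian $p$-group.
\begin{enumerate}
\item\label{it:hilb} Suppose that $p$ is odd and $X$ is countable. Then $X\simeq X(F)$ for some Hilbertian field $F$ if and only if either $\rank D$ is infinite, or $D\neq0$ and $R$ is unbounded.
\item\label{it:infD} If $\rank D$ is infinite and $X$ has no direct summand of order $2$, then $X\simeq X(F)$ for some field $F\supset\Q(\mu_{p^*})$.
\end{enumerate}
\end{corollary}

Two questions are left open. We do not determine the restrictions for non-Hilbertian fields that lack the $p^*$th roots of unity. We also do not decide whether every uncountable group of type (\ref{it:unbounded}) with $\rank D$ finite occurs.

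\subsection{Outline and notational conventions}

Section \ref{sec:basics} translates the structure of $X(F)$ into statements about norms from cyclotomic extensions. In section \ref{sec:realize} we prove Theorems \ref{th:bounded} and \ref{th:free} and their corollary. The remaining sections establish the inequality. Section \ref{sec:symbols} shows that a Steinberg symbol of finite rank is a sum of symbols that are continuous for valuation topologies. Here we use the argument of \cite[\S2]{Pst}, which we reproduce because our hypotheses differ from the ones there. In section \ref{sec:invariant} we pass from a Galois-invariant symbol to a valuation with prescribed decomposition group, and in section \ref{sec:norms} we show that such valuations produce independent norms. Section \ref{sec:main} assembles the proof of Theorem \ref{th:main}.

For an abelian group $A$ we write $A[n]$ for its $n$-torsion, and we abbreviate $K^\times/K^{\times p}$ by $K^\times/p$. The notation $(\pm1)$ denotes a Tate twist.

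Valuations are Krull valuations up to equivalence, and the trivial valuation is allowed. A valuation $w$ has ring $\Oc_w$ and maximal ideal $\mf_w$. We say that $w'$ \emph{refines} $w$ if $\Oc_{w'}\subset\Oc_w$, in which case $\mf_w\subset\mf_{w'}$. A \emph{valuation topology} is the topology of a nontrivial valuation. When a finite Galois group acts on the field, $Z(w)$ is the decomposition group of $w$. We use the following standard facts from \cite[Ch.~2--3]{EP}.
\begin{itemize}
\item Two nontrivial valuations have the same topology if and only if they refine a common nontrivial valuation. Finitely many distinct valuation topologies satisfy the approximation theorem.
\item Distinct conjugate valuations are incomparable. Hence $Z(w')\subset Z(w)$ whenever $w'$ refines $w$.
\item If $w_1,\dots,w_n$ are pairwise incomparable and $\Oc=\bigcap\Oc_{w_i}$, then the $\mf_{w_i}\cap\Oc$ are distinct maximal ideals of $\Oc$.
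\end{itemize}

\section{Some Kummer-theoretic basics}\label{sec:basics}

Let $F$ contain a primitive $p^*$th root of unity. If $F$ contains all $p$-power roots of unity, then $X(F)$ is divisible by Kummer theory. In this section we assume instead that $F$ contains exactly $q<\infty$ of them.

Put $q_j=qp^j$, choose primitive $q_j$th roots of unity $\zeta_j$ with $\zeta_{j+1}^p=\zeta_j$, and set
\[
F_j=F(\zeta_j),\qquad F_\infty=\bigcup F_j,\qquad \Gamma_j=\Gal(F_\infty/F_j),\qquad G_j=\Gal(F_j/F).
\]
The group $\Gamma=\Gamma_0\simeq\Z_p$ has a generator $\sigma$ that raises $p$-power roots of unity to the power $u=1+q$. The $p$-part of $u^{p^j}-1$ is $q_j$, and $G_j$ is cyclic of order $p^j$. For $j\leq m$ we have $N_{F_m/F_j}(\zeta_m)=\pm\zeta_j$. The sign will not matter, since $-1\in F^{\times p}$. Define
\[
N_j=N_{F_j/F}(F_j^\times)F^{\times p}/F^{\times p}\subset F^\times/p.
\]
The successive quotients of this filtration are the ones that count the summands of the Galois modules in \cite{MSS}. Here they will count the cyclic summands of $X(F)$.

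Let $S_j$ be the torus $R_{F_j/F}\mathbb{G}_m$. Over $F_j$ we identify $\mu_{q_j}$ with $\frac1{q_j}\Z/\Z$ by $\zeta_j\mapsto 1/q_j$. This gives a surjection of $G_F$-modules
\[
S_j[q_j]=\Ind_{F_j}^F\mu_{q_j}\simeq\Ind_{F_j}^F\bigl(\tfrac1{q_j}\Z/\Z\bigr)\longrightarrow\tfrac1{q_j}\Z/\Z,
\]
where the last arrow is the sum. Composing with the Kummer map, we obtain for each field $E\supset F$ a homomorphism
\[
c_j\colon S_j(E)\longrightarrow X(E)[q_j],
\]
functorial in $E$. For $a\in S_j(F)=F_j^\times$, the character $c_j(a)$ is the corestriction of the Kummer character of $\sqrt[q_j]{a}$. Corestriction corresponds to the norm on Kummer classes. So, identifying $X(F)[p]$ with $F^\times/p$, we have
\begin{equation}\label{eq:c}
\frac{q_j}{p}\,c_j(a)=N_{F_j/F}(a),\qquad p\,c_{j+1}(z)=c_j\bigl(N_{F_{j+1}/F_j}(z)\bigr)
\end{equation}
for $a\in F_j^\times$ and $z\in F_{j+1}^\times$.

The first lemma is a form of the parametrization of cyclic extensions due to Miki \cite{Miki} and Saltman \cite{Saltman}.

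\begin{lemma}\label{le:onto}
For every field $E\supset F$, the map $c_j\colon S_j(E)\to X(E)[q_j]$ is surjective.
\end{lemma}

\begin{proof}
The $p$-adic Tate module of $S_j$ is $\mathcal{T}=\Z_p[G_j](1)$. Untwisting the surjection $\mathcal{T}\to S_j[q_j]\to\frac1{q_j}\Z/\Z$ gives a surjection from $\Z_p[G_j]$ to a cyclic module of order $q_j$ on which $\sigma$ acts as $u^{-1}$. Put $\phi=\sigma-u^{-1}$. The ring $\Z_p[G_j]/(\phi)\simeq\Z_p/(u^{p^j}-1)$ also has order $q_j$. Hence $\phi$ divides $q_j$, and there is an exact sequence
\[
0\to\mathcal{T}\xrightarrow{\ \phi\ }\mathcal{T}\to\tfrac1{q_j}\Z/\Z\to0.
\]
By Hilbert 90 we have $H^1(E,S_j[p^n])=S_j(E)/p^n$ for all $n$. In particular $H^1(E,\mathcal{T})\to H^1(E,\mathcal{T}/p)$ is surjective, so the continuous cohomology group $H^2(E,\mathcal{T})$ has no $p$-torsion. Therefore $\phi$ is injective on it, and $H^1(E,\mathcal{T})\to X(E)[q_j]$ is surjective. This map factors through $c_j$.
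\end{proof}

\begin{lemma}\label{le:ulm}
For $j\geq0$ we have $\bigl(\frac{q_j}{p}X(F)\bigr)[p]=N_j$. Every nonzero cyclic direct summand of $X(F)$ has order $q_j$ for some $j\geq0$, and one of order $q_j$ exists if and only if $N_j\neq N_{j+1}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{le:onto} and \eqref{eq:c}. An abelian $p$-group $X$ has a cyclic summand of order $p^{n+1}$ if and only if $(p^nX)[p]\neq(p^{n+1}X)[p]$; see \cite[\S27]{Fuchs}. Since $N_0=X(F)[p]$, the other claims follow.
\end{proof}

In the next two proofs we use cyclic algebras formed with the generator $\sigma$. They satisfy $(F_j/F,c)=(F_{j+1}/F,c^p)$ in $\Br(F)$.

\begin{lemma}\label{le:notnorm}
If the class of $b\in F^\times$ is not in $N_{j+1}$, then $b\notin N_{F_{j+1}/F_j}(F_{j+1}^\times)$.
\end{lemma}

\begin{proof}
Otherwise $F_j$ splits $(F_{j+1}/F,b)$, and so this class equals $(F_j/F,c)=(F_{j+1}/F,c^p)$ for some $c\in F^\times$. Then $b/c^p\in N_{F_{j+1}/F}(F_{j+1}^\times)$.
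\end{proof}

\begin{lemma}\label{le:finiteindex}
If $m\geq1$ and $N_m$ is finite, then $W=F_m^\times/F_{m-1}^\times F_m^{\times p}$ is finite.
\end{lemma}

\begin{proof}
Suppose that $x\in F_m^\times$ has $N_{F_m/F}(x)=y^p$ with $y\in F^\times$. Then $(F_{m-1}/F,y)=(F_m/F,y^p)=0$, so $y=N_{F_{m-1}/F}(z)$ for some $z\in F_{m-1}^\times$. Hence $N_{F_m/F}(x/z)=1$, and by Hilbert 90 the class of $x$ lies in $(\sigma-1)W$. Thus $W/(\sigma-1)W$ is a quotient of $N_m$. Since $\sigma-1$ is nilpotent on $W$, the group $W$ is finite.
\end{proof}

Kummer theory gives $X(F_\infty)=F_\infty^\times\otimes\QZ(-1)$. Since $H^2(\Gamma,\QZ)=0$, there is an exact sequence
\begin{equation}\label{eq:infres}
0\to\Hom(\Gamma,\QZ)\to X(F)\to\bigl(F_\infty^\times\otimes\QZ(-1)\bigr)^\Gamma\to0.
\end{equation}

\begin{lemma}\label{le:split}
Suppose that $F_\infty^\times=M\oplus P$ as $\Gamma$-modules, with $P\simeq\bigoplus_i\Z[G_{n_i}]$. Let $X_M\subset X(F)$ be the preimage of $(M\otimes\QZ(-1))^\Gamma$. Then $X(F)=X_M\oplus C$ with $C\simeq\bigoplus_i\Z/q_{n_i}\Z$.
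\end{lemma}

\begin{proof}
We have $(\Z[G_n]\otimes\QZ(-1))^\Gamma\simeq\QZ(-1)^{\Gamma_n}\simeq\Z/q_n\Z$. The sequence \eqref{eq:infres} splits because its first term is divisible. Take for $C$ the image of $(P\otimes\QZ(-1))^\Gamma$ under a section.
\end{proof}

\section{Proofs of Theorems \ref{th:bounded} and \ref{th:free}}\label{sec:realize}

Both constructions start from the same small fields. Let $q\geq p^*$ be a power of $p$, and choose an element of $G_\Q$ with $p$-adic cyclotomic character $1+q$. The Sylow $p$-subgroup of the procyclic group it generates maps onto $1+q\Z_p$, and is therefore isomorphic to $\Z_p$. Its fixed field $k^{(q)}$ is countable, contains exactly $q$ roots of unity of $p$-power order, and has $X(k^{(q)})\simeq\QZ$.

We take Theorem \ref{th:bounded} first. The following lemma is an abelian version of the fact that finite free products of absolute Galois groups are absolute Galois groups \cite{Koenigsmann}.

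\begin{lemma}\label{le:sum}
Let $E_1,\dots,E_n$ be fields containing $k=\Q(\mu_{p^*})$. Then there is a field $F\supset k$ with $X(F)\simeq\bigoplus_iX(E_i)$.
\end{lemma}

\begin{proof}
Put $X=\bigoplus_iX(E_i)$. Replacing $E_i$ by a field of Hahn series over $E_i$ with a large divisible value group does not change its absolute Galois group. So we may assume that each $E_i$ has transcendence degree greater than $|X|+\aleph_0$ over $k$.

We apply section \ref{sec:basics} to the base field $k$. For each $x=(x_i)\in X$ choose $j=j(x)$ with $q_jx=0$. By Lemma \ref{le:onto} there are points $a_{x,i}\in S_{j}(E_i)$ with $c_{j}(a_{x,i})=x_i$. The tori $S_j$ are open subsets of affine spaces. Multiply each $a_{x,i}$ by the $q_{j}$th power of a point of $S_j(E_i)$, choosing the coordinates of all these new points to be algebraically independent over the field generated by the old ones. This does not change $c_j(a_{x,i})$, and for each $i$ it makes $(a_{x,i})_{x\in X}$ a generic point of $\prod_xS_{j(x)}$.

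Let $K$ be the function field of this product, with generic point $(t_x)$. We obtain $k$-embeddings $K\to E_i$ sending $t_x$ to $a_{x,i}$, and hence homomorphisms $G_{E_i}\to G_K$. Let $F$ be the fixed field of the closed subgroup generated by their images. Then $X(F)\to\bigoplus_iX(E_i)$ is injective. It is surjective because it sends $c_{j(x)}(t_x)$ to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
The bounded group $R$ is a direct sum of cyclic groups. Since $o(X)\leq\rank D$, the group $X$ is a finite direct sum of groups of the forms
\[
\QZ\oplus(\Z/q\Z)^{(\lambda)}\quad(q\geq p^*)\qquad\text{and}\qquad(\QZ)^{(\lambda)},
\]
where $\lambda$ is a cardinal. If $k$ has characteristic $0$, the field of Hahn series over $k$ with value group $\Z^{(\lambda)}$ has absolute Galois group $\widehat\Z(1)^\lambda\rtimes G_k$. Taking $k=k^{(q)}$ realizes the first form, and taking $k=\C$ realizes the second. Now apply Lemma \ref{le:sum}.
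\end{proof}

For Theorem \ref{th:free} we build a tower of generic splitting fields, in the manner of Merkurjev \cite{Merkurjev}. The key point is that one character can be divided by $p$ without making anything else more divisible than it has to be. Note that a regular extension $F'/F$ has the same $q$ and the same $\Gamma$ as $F$, and that $X(F)\to X(F')$ is injective.

\begin{proposition}\label{pr:root}
Let $F$ be as in section \ref{sec:basics}.
\begin{enumerate}
\item\label{it:rational} We have $X(F(t))=X(F)\oplus C_0\oplus C$, where $C_0$ is cyclic of order $q$ and $C$ is a direct sum of finite cyclic groups.
\item\label{it:root} Let $\chi\in X(F)\setminus pX(F)$. There are a finitely generated regular extension $F'/F$ and $\chi'\in X(F')$ such that $p\chi'=\chi$ and
\[
X(F')=\bigl(X(F)+\langle\chi'\rangle\bigr)\oplus C,
\]
where $C$ is a direct sum of finite cyclic groups.
\end{enumerate}
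\end{proposition}

\begin{proof}
(\ref{it:rational}). We have $F_\infty(t)^\times=F_\infty^\times\oplus P$, where $P$ is free abelian on the monic irreducible polynomials. The group $\Gamma$ permutes these with finite orbits and fixes $t$. Apply Lemma \ref{le:split} to $F(t)$.

(\ref{it:root}). We may change $\chi$ by an element of $pX(F)$, so assume that its order $e$ is minimal in $\chi+pX(F)$. Then $\frac ep\chi\notin eX(F)$, since an equation $\frac ep\chi=e\eta$ would give $\frac ep(\chi-p\eta)=0$. Lemma \ref{le:ulm} now shows that $e=q_j$ for some $j\geq0$, and that $\frac ep\chi\notin N_{j+1}$. Write $\chi=c_j(a)$ with $a\in F_j^\times$. By \eqref{eq:c} and Lemma \ref{le:notnorm}, the element $N_{F_j/F}(a)$ is nontrivial in the $\Fp[G_j]$-module
\[
Q=F_j^\times/N_{F_{j+1}/F_j}(F_{j+1}^\times).
\]
Every nonzero ideal of $\Fp[G_j]$ contains the norm element; this is the test for freeness used in \cite{MSS}. Hence
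\begin{equation}\label{eq:free}
\text{the elements }g(a),\ g\in G_j,\text{ are $\Fp$-linearly independent in }Q.
\end{equation}

Let $Y\subset S_{j+1}$ be the $F$-variety defined by $N_{F_{j+1}/F_j}(z)=a$, and let $\Delta=\Gal(F_{j+1}/F_j)=\langle\delta\rangle$. Over $F_{j+1}$ the variety $Y$ has invertible coordinates $z_g$, for $g\in G_{j+1}$, subject only to
\[
\prod_{h\in\Delta}z_{gh}=g(a).
\]
The Galois action is $\gamma(z_g)=z_{\gamma g}$. Thus $F_\infty[Y]$ is a Laurent polynomial ring, and $F'=F(Y)$ is regular over $F$. By \eqref{eq:c}, the character $\chi'=c_{j+1}(z_1)\in X(F')$ satisfies $p\chi'=\chi$.

Put $M=F_\infty[Y]^\times$. Then
\[
\Lambda:=M/F_\infty^\times\simeq\Z[G_{j+1}]\Big/\Bigl(\sum_{h\in\Delta}h\Bigr)=\Z[\sigma]/\bigl(\Phi_{p^{j+1}}(\sigma)\bigr),
\]
where $\Phi_{p^{j+1}}$ is the cyclotomic polynomial. We claim that $H^1(\Gamma_n,M)=0$ for all $n\geq0$.

For $n>j$ this follows from Hilbert 90, because $M$ is the direct sum of $F_\infty^\times$ and a lattice on which $\Gamma_n$ acts trivially. For $n=j$ it then suffices to show that $H^1(\Delta,M_0)=0$, where $M_0=F_{j+1}[Y]^\times$. Let $f\in M_0$ have norm $1$ for $\Delta$. Modulo $M_0^{\delta-1}$ we may write $f=c\prod z_g^{e_g}$, where $c\in F_{j+1}^\times$ and $g$ runs through representatives of $G_{j+1}/\Delta$. Then
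\[
N_{F_{j+1}/F_j}(c)\prod g(a)^{e_g}=1,
\]
so $p$ divides each $e_g$ by \eqref{eq:free}. Since $z_g^p\equiv g(a)$ modulo $M_0^{\delta-1}$, the element $f$ is congruent to a constant of norm $1$, and Hilbert 90 gives $f\in M_0^{\delta-1}$. Finally, $\Lambda^{\Delta}=0$ gives $M^{\Gamma_j}=F_j^\times$. The case $n<j$ therefore follows from inflation-restriction and Hilbert 90.

The quotient $F_\infty(Y)^\times/M$ is free abelian on the prime divisors of $Y$ over $F_\infty$, and so it is a direct sum of modules $\Z[G_n]$. By the claim, a prime divisor fixed by $\Gamma_n$ has an equation fixed by $\Gamma_n$. Hence $F_\infty(Y)^\times=M\oplus P$ with $P$ a permutation module, and Lemma \ref{le:split} gives $X(F')=X_M\oplus C$.

By \eqref{eq:infres} for $F$ and for $F'$, the quotient $X_M/X(F)$ embeds in $(\Lambda\otimes\QZ(-1))^\Gamma$. This is the kernel of $\sigma-u$ on $\Lambda\otimes\QZ$. Its order is the $p$-part of
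\[
\Phi_{p^{j+1}}(u)=\frac{u^{p^{j+1}}-1}{u^{p^j}-1},
\]
which is $p$. Over $F_\infty(Y)$ the character $\chi'$ is the Kummer character of a monomial in the $z_g$, so $\chi'\in X_M$. Moreover $\chi'\notin X(F)$, because $\chi\notin pX(F)$. Therefore $X_M=X(F)+\langle\chi'\rangle$.
\end{proof}

The extra summands $C$ have to be placed somewhere in the group we wish to realize. Let $X$ and $\kappa$ be as in Theorem \ref{th:free}. Call a subgroup $A\subset X$ \emph{small} if, for every $n$, the image of $(p^nX)[p]$ in $X[p]/A[p]$ has dimension $\kappa$. A subgroup with $\dim A[p]<\kappa$ is small, and so is a subgroup that contains a small subgroup with finite index.

\begin{lemma}\label{le:room}
Let $A\subset X$ be small, and let $C$ be a direct sum of at most $\kappa$ finite cyclic $p$-groups. Then the inclusion of $A$ extends to an embedding $A\oplus C\to X$ with small image.
\end{lemma}

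\begin{proof}
Write $C=\bigoplus_{i\in I}\Z/p^{n_i+1}\Z$. Enlarge $I$ to a set $I'$ by adding, for each $n\geq0$, exactly $\kappa$ further indices $i$ with $n_i=n$. Well-order $I'$ in type $\kappa$. Since $A$ is small, we can recursively choose elements $e_i\in(p^{n_i}X)[p]$ that are linearly independent modulo $A[p]$. For $i\in I$, send the $i$th generator of $C$ to an element $g_i$ with $p^{n_i}g_i=e_i$. The resulting map $A\oplus C\to X$ is injective on $p$-torsion, hence injective. The elements $e_i$ with $i\notin I$ show that its image is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
Choose generators $(x_\alpha)_{\alpha<\kappa}$ of $X$ such that $px_\alpha\in\langle x_\beta:\beta<\alpha\rangle$ for all $\alpha$. We construct a chain of regular field extensions $(K_\alpha)_{\alpha\leq\kappa}$, with $|K_\alpha|\leq|\alpha|+\aleph_0$, and compatible embeddings $\iota\colon X(K_\alpha)\to X$. The image of $X(K_\alpha)$ will contain $x_\beta$ for $\beta<\alpha$, and it will be small for $\alpha<\kappa$.

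Start with $K_0=k^{(p^*)}$ and any embedding of $X(K_0)\simeq\QZ$ in $D$. At a limit ordinal $\alpha$ take the union, so that $X(K_\alpha)=\bigcup_{\beta<\alpha}X(K_\beta)$. If $\alpha<\kappa$, this group has cardinality less than $\kappa$, and so its image is small.

Suppose that $K_\alpha$ is given, and write $px_\alpha=\iota(\chi)$. If $\chi\in pX(K_\alpha)$, put $K'=K_\alpha$. Otherwise $x_\alpha$ is not in the image of $\iota$, and we take $K'$ and $\chi'$ from Proposition \ref{pr:root}(\ref{it:root}). Sending $\chi'$ to $x_\alpha$ extends $\iota$ to an embedding of $X(K_\alpha)+\langle\chi'\rangle$ with small image. Lemma \ref{le:room} extends it further to $X(K')$.

In either case there is now $\psi\in X(K')$ such that $y=x_\alpha-\iota(\psi)$ satisfies $py=0$. Put $K_{\alpha+1}=K'(t_\alpha)$, with $t_\alpha$ an indeterminate. By Proposition \ref{pr:root}(\ref{it:rational}),
\[
X(K_{\alpha+1})=X(K')\oplus C_0\oplus C,\qquad C_0\simeq\Z/p^*\Z.
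\]
If $y\in\iota(X(K'))$, extend $\iota$ by Lemma \ref{le:room}. If not, choose $y'\in X$ with $(p^*/p)y'=y$. For $p=2$ this is possible because an element of order $2$ outside $2X$ would generate a direct summand. Send a generator of $C_0$ to $y'$, and then extend to $C$ by Lemma \ref{le:room}. Either way the image contains $x_\alpha$.

The field $F=K_\kappa$ has $X(F)\simeq X$. It remains to see that $F$ is Hilbertian. Take finitely many irreducible polynomials $f_i\in F[T,Y]$ of positive degree in $Y$, and a nonzero $g\in F[T]$. Their coefficients lie in some $K_\alpha$. Then $g(t_\alpha)\neq0$, and each $f_i(t_\alpha,Y)$ is irreducible over $K_{\alpha+1}$. It stays irreducible over the regular extension $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilb}]
A reduced $p$-group with finite $p$-torsion is finite. Hence $(p^nX)[p]$ is infinite for every $n$ if and only if $\rank D$ is infinite or $R$ is unbounded.

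(\ref{it:hilb}). The conditions are sufficient by Theorem \ref{th:free}. Conversely, every finite abelian group is a Galois group over a Hilbertian field $F$ \cite[\S16.3]{FJ}. So each $(p^nX(F))[p]$ is infinite, and $D\neq0$ by the theorem of Whaples.

(\ref{it:infD}). Choose $n$ for which the infinite cardinal $\kappa=\dim(p^nX)[p]$ is least. We may write $R=B\oplus R'$ with $p^nB=0$ and $R'[p]=(p^nR)[p]$; see \cite[\S32]{Fuchs}. Theorem \ref{th:free} applies to $D\oplus R'$, and Theorem \ref{th:bounded} applies to $(\QZ)^n\oplus B$. The direct sum of these two groups is isomorphic to $X$, so Lemma \ref{le:sum} finishes the proof.
\end{proof}

\section{Symbols of Finite Rank}\label{sec:symbols}

We now turn to the inequality in Theorem \ref{th:main}. In this section $K$ is a field with $-1\in K^{\times p}$.

\begin{definition*}
A \emph{symbol} on $K$ is a bimultiplicative map $s\colon K^\times\times K^\times\to\Fp$ such that $s(x,1-x)=0$ for $x\neq0,1$. Its \emph{radical} is $T_s=\{x:s(x,K^\times)=0\}$, and its \emph{rank} is $\dim_{\Fp}K^\times/T_s$. We call $s$ \emph{continuous} for a field topology if $T_s$ is open.
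\end{definition*}

Symbols satisfy $s(x,-x)=0$, and so under our hypothesis they are alternating. The section has two results.

\begin{proposition}\label{pr:decomp}
Let $s$ be a symbol of finite rank. Then $s$ is uniquely a finite sum $\sum_\tau s_\tau$, indexed by distinct valuation topologies $\tau$, in which $s_\tau$ is a nonzero symbol that is continuous for $\tau$. Moreover $\sum_\tau\rank s_\tau\leq\rank s$.
\end{proposition}

\begin{proposition}\label{pr:local}
Let $s$ be a symbol of finite rank that is continuous for a valuation $v$ of rank one, and suppose that $1+\mf_v\not\subset T_s$. Then $v$ is discrete and has finite residue field.
\end{proposition}

Both depend on a consequence of the Hales--Jewett theorem.

\begin{lemma}[{\cite[Prop.~1.3]{Turnwald}}]\label{le:turnwald}
Let $k$ be an infinite field, $T\subset k^\times$ a subgroup of finite index, and $a_1,\dots,a_n\in k^\times$. Then there exists $c\in k^\times$ with $1-ca_i\in T$ for all $i$.
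\end{lemma}

Call a nonzero symbol of finite rank \emph{indecomposable} if it is not a sum of two nonzero symbols whose ranks add up to its own. The next lemma is the analog of \cite[Th.~2.1]{Pst}, which concerns direct summands of Milnor $K$-theory modulo $p$. The proof is Pstr\k{a}gowski's, with a symbol in place of the cup product.

\begin{lemma}\label{le:indec}
An indecomposable symbol is continuous for some valuation topology.
\end{lemma}

\begin{proof}
Put $T=T_s$ and $V=K^\times/T$, written additively, and let $[x]\in V$ be the class of $x$. The symbol is a nondegenerate alternating form on $V$, so $\dim V\geq2$ and $K$ is infinite. If $x+y=z$ in $K^\times$, the Steinberg relation reads
\begin{equation}\label{eq:steinberg}
[x]-[z]\ \perp\ [y]-[z].
\end{equation}

Let $U=1-T$. For a finite set $A\subset K^\times$ put
\[
U_A=\bigcap_{a\in A}aU=\{x\in K\setminus A:[a-x]=[a]\text{ for all }a\in A\}.
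\]
Each $U_A$ contains $0$, and by Lemma \ref{le:turnwald} it contains a nonzero element. For $x\notin A$ let $W_A(x)\subset V$ be the span of the classes $[a-x]-[a]$ with $a\in A$. For $x\in A$ let $W_A(x)=V$. Thus $W_A(x)=0$ exactly when $x\in U_A$. We first observe that
\begin{equation}\label{eq:perp}
[b-x]-[c-x]\in W_A(x)^\perp\qquad\text{for }b,c\in U_A\setminus\{x\}.
\end{equation}
If $x\in A$, both classes equal $[x]$. Otherwise, for $a\in A$, relation \eqref{eq:steinberg} for $(b-x)+(a-b)=a-x$ gives $[b-x]-[a-x]\perp[a]-[a-x]$. Subtracting the same relation for $c$ gives \eqref{eq:perp}.

Given $A$, we next find a finite set $B\supset A$ such that $W_B(x)\neq W_A(x)$ whenever $0\neq W_A(x)\neq V$. Choose a finite set $\Sigma\subset K\setminus\{0,1\}$ that represents all pairs $([f],[1-f])$. Choose $c\neq0$ such that $c$ and all $cf$, for $f\in\Sigma$, lie in $U_A$. Put $B=A\cup\{c\}\cup c\Sigma$. Suppose that $W=W_A(x)=W_B(x)$ is neither $0$ nor $V$. Then $x\notin B$, and for $f\in\Sigma$ we may set
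\[
\alpha_f=[cf-x]-[c-x],\qquad\beta_f=[c-cf]-[c-x].
\]
We have $\alpha_f\perp\beta_f$ by \eqref{eq:steinberg}, and $\alpha_f\in W^\perp$ by \eqref{eq:perp}. Since $W=W_B(x)$, we also have $\alpha_f\equiv[f]$ and $\beta_f\equiv[1-f]$ modulo $W$. The classes $[f]$ span $V$, so $V=W+W^\perp$, and this sum is direct by dimension. If $\rho$ is the projection to $W^\perp$, then
\[
s(\rho[f],\rho[1-f])=s(\alpha_f,\rho\beta_f)=s(\alpha_f,\beta_f)=0.
\]
So $s'(y,z)=s(\rho[y],\rho[z])$ is a symbol of rank $\dim W^\perp$, and $s-s'$ is a symbol of rank $\dim W$. This contradicts indecomposability.

Repeating this enlargement $\dim V$ times, we obtain $B\supset A$ with $W_B(x)=V$ for all $x\notin U_A$. For such $x$ and for $y\in U_B$, relation \eqref{eq:perp} for the points $y$ and $0$ of $U_B$ gives $[x-y]=[x]$. That is, $U_B\subset xU$. Multiplying by the elements of a finite set $A'$ and intersecting, we conclude:
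\begin{equation}\label{eq:bounded}
\text{for all $A$ and $A'$ there is $B'$ with }U_{B'}\subset xU_{A'}\text{ for every }x\notin U_A.
\end{equation}

We check that the sets $U_A$ form a basis of neighborhoods of $0$ for a field topology. They are stable under finite intersections and under multiplication by $K^\times$. Their intersection is $\{0\}$, and none of them equals $\{0\}$. Fix $t\in K^\times\setminus T$, and note that $t\neq-1$.

For addition, let $a\in K^\times$ and put $a'=a/(1+t)$, so that $a-a'=ta'$. If $y\in ta'U$, then $[a-y-a']=[ta']\neq[a']$, and hence
\begin{equation}\label{eq:away}
a-y\notin a'U.
\end{equation}
By \eqref{eq:bounded} there is $B'$ with $U_{B'}\subset(a-y)U$ for all such $y$. For $y\in aU\cap ta'U$ and $z\in U_{B'}$ we get $[a-y-z]=[a-y]=[a]$, so $y+z\in aU$.

For multiplication, let $A=\{1,t,t^{-1}\}$. If $y$ and $y^{-1}$ both lay in $U_A$, then $1-y$, $1-y^{-1}$, $1-y/t$ and $1-t/y$ would lie in $T$. So would $y$ and $y/t$, which is impossible. Thus \eqref{eq:bounded}, applied with $x=y^{-1}$, provides for each $A'$ a set $B'$ with $U_AU_{B'}\subset U_{A'}$.

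For inversion, \eqref{eq:away} with $a=1$ and \eqref{eq:bounded} show that $(1-y)^{-1}-1=y/(1-y)$ tends to $0$ with $y$.

We therefore have a nondiscrete Hausdorff field topology, in which $T=1-U$ is an open subgroup. Taking $A'=A$ in \eqref{eq:bounded} shows that $xy\in U_{B'}$ forces $x\in U_A$ or $y\in U_A$. By the theorem of Kowalsky and D\"urbaum \cite[Th.~B.1]{EP}, a field topology with this property comes from a nontrivial valuation or from an archimedean absolute value. The second case is excluded, because $\R^\times$ and $\C^\times$ have no open subgroup of index $|V|\geq4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:decomp}]
By induction on the rank, $s$ is a sum of indecomposable symbols whose ranks add up to $\rank s$. Apply Lemma \ref{le:indec} to each, and collect the terms that belong to the same topology.

For uniqueness, suppose that $\sum_\tau s_\tau=0$, with each $s_\tau$ continuous for $\tau$. Fix $\tau$ and $x,y\in K^\times$. By the approximation theorem there is $x'\in xT_{s_\tau}$ that lies in the radicals of all the other terms. Evaluating the sum at $(x',y)$ gives $s_\tau(x,y)=0$.
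\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local}]
Put $T=T_s$ and $n=[K^\times:T]$, and view $v$ as real-valued. By hypothesis
\[
\gamma=\sup\{v(z):z\in\mf_v,\ 1-z\notin T\}
\]
is positive and finite. If $x+y\in T$, then $s(x,y)=0$ by \eqref{eq:steinberg}. Applied to $(1-x)+x(1-z)=1-xz$, this gives
\begin{equation}\label{eq:deep}
s(1-z,1-x)=0\qquad\text{if }x,z\in\mf_v\text{ and }v(x)+v(z)>\gamma.
\end{equation}
Applied to $(1-z)-x(1-z/x)=1-x$, and combined with \eqref{eq:deep}, it gives for nonzero $z\in\mf_v$
\begin{equation}\label{eq:kill}
s(1-z,x)=0\qquad\text{if }1-x\in T,\ \ v(x)<v(z)\ \text{ and }\ 2v(z)-v(x)>\gamma.
\end{equation}

Suppose that $v(K^\times)$ is dense in $\R$. Let $\eta=\gamma/(2n+3)$, and choose $z$ with $1-z\notin T$ and $v(z)>\gamma-\eta$. Given $t\in K^\times$, choose $x_0,\dots,x_n\in tK^{\times p}$ with
\[
(2i+1)\eta<v(x_i)<(2i+2)\eta.
\]
For some $i<l$ the quotient $(1-x_i)/(1-x_l)$ lies in $T$. Write it as $1-x$, so that
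\[
x=x_i\,\frac{1-x_l/x_i}{1-x_l},\qquad v(x)<2n\eta.
\]
Then $s(1-z,t)=s(1-z,x)$ by \eqref{eq:deep}, and this vanishes by \eqref{eq:kill}. As $t$ was arbitrary, $1-z\in T$, a contradiction.

So we may assume that $v(K^\times)=\Z$. Suppose that the residue field $k$ is infinite. Choose $z$ with $v(z)=\gamma$ and $1-z\notin T$, and let $\psi=s(1-z,\cdot)\neq0$. By \eqref{eq:deep}, $\psi$ vanishes on $1+\mf_v$. By \eqref{eq:kill}, it vanishes at every $x$ with $1-x\in T$ and $v(x)<\gamma$.

Let $t\in\Oc_v^\times$. The image of $T\cap\Oc_v^\times$ has finite index in $k^\times$. So Lemma \ref{le:turnwald} yields units $x_1,x_2$ with $1-x_1,1-x_2\in T$ and $x_2\equiv tx_1\pmod{\mf_v}$. Hence $\psi(t)=0$.

It remains to find an element of value $1$ on which $\psi$ vanishes. If $\gamma=1$, then $z$ is one. If $\gamma>1$, take a uniformizer $\pi$ and $n+1$ units $c_i$ with distinct residues. Two of the elements $1-c_i\pi$ have their quotient in $T$, and this quotient is $1-x$ with $v(x)=1$. Thus $\psi=0$, a contradiction.
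\end{proof}

\section{Invariant Symbols and Decomposition Groups}\label{sec:invariant}

Valuation topologies are too coarse for our purpose, since valuations with different decomposition groups may induce the same topology. In this section we descend through residue fields until the decomposition group is the one we want.

\begin{definition*}
A valuation $w$ on a field of characteristic different from $p$ is \emph{admissible} if no nonmaximal prime ideal of $\Oc_w$ contains $p$.
\end{definition*}

Valuations of rank one are admissible. So are valuations with residue characteristic different from $p$, and so is the composite of such a valuation with an admissible valuation of its residue field.

If a finite abelian group $G$ acts on $L^\times/p$ and the class $a$ is fixed by a subgroup $H$, we write $\tr_H^G(a)=\prod_{g\in G/H}g(a)$. This class is fixed by $G$. For each intermediate group $H\subset Z\subset G$, it also has the form $\tr_H^Z(a')$ with $a'$ fixed by $H$.

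\begin{proposition}\label{pr:valuation}
Let $F$ contain a primitive $p^*$th root of unity, let $\zeta$ be a root of unity of $p$-power order, and put $L=F(\zeta)$ and $G=\Gal(L/F)$. Let $H\subset G$ be a subgroup, and let $s$ be an $H$-invariant symbol of finite rank on $L$. Suppose that
\[
s(\zeta,b)\neq0,\qquad\text{where }b=\tr_H^G(a)\text{ for some }a\in(L^\times/p)^H.
\]
Then $L$ has an admissible valuation $w$ with $Z(w)=H$.
\end{proposition}

\begin{proof}
We use induction on the rank of $s$, over all such data. Note that $G$ is a cyclic $p$-group which fixes the classes of $\zeta$ and $b$ in $L^\times/p$. Call a valuation $w$ \emph{compatible} if $1+\mf_w\subset T_s$.

We begin, as in \cite{Pst}, with a compatible valuation that cannot be refined. By Zorn's lemma there is an $H$-invariant compatible valuation $w$, possibly trivial, with no proper refinement that is $H$-invariant and compatible. Since $\zeta\notin T_s$, the residue field $\ell$ of $w$ does not have characteristic $p$. If $Z=Z(w)$ equals $H$ we are done, so assume that $Z\neq H$.

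The group $Z$ acts faithfully on $\langle\zeta\rangle$, which embeds in $\ell^\times$. Hence $w$ is unramified over the fixed field $L^Z$, and $\ell=\ell^Z(\zeta)$ has Galois group $Z$ over $\ell^Z$. Lifting a basis of $w(L^\times)/p$ to $L^Z$, we obtain a decomposition of $Z$-modules
\[
L^\times/(1+\mf_w)L^{\times p}\simeq\ell^\times/p\ \oplus\ w(L^\times)/p,
\]
with trivial action on the second summand. Write $b=\tr_H^Z(a')$. Since $p$ divides $[Z:H]$, the second component of $b$ vanishes. Its first component is $\bar b=\tr_H^Z(\bar a)$, where $\bar a$ is the first component of $a'$. The restriction of $s$ to units induces an $H$-invariant symbol $\bar s$ on $\ell$, and $\bar s(\zeta,\bar b)\neq0$.

It suffices to prove the proposition for $\ell/\ell^Z$ and $\bar s$. Indeed, an admissible valuation of $\ell$ with decomposition group $H$ gives, on composition with $w$, an admissible valuation of $L$ with decomposition group $H$. If $\rank\bar s<\rank s$, we are done by induction. Otherwise the units surject onto $L^\times/T_s$, and the preimage of $T_{\bar s}$ in $\Oc_w^\times$ is contained in $T_s$. By the choice of $w$, no nontrivial $H$-invariant valuation of $\ell$ is then compatible with $\bar s$. So, replacing $L$ by $\ell$, we may assume that
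\begin{equation}\label{eq:nocompatible}
\text{no nontrivial $H$-invariant valuation of $L$ is compatible.}
\end{equation}

Write $s=\sum s_\tau$ as in Proposition \ref{pr:decomp}. By uniqueness, $H$ permutes the pairs $(\tau,s_\tau)$. The value $s_\tau(\zeta,b)$ is constant on each orbit, so orbits with more than one element contribute $0$ to $s(\zeta,b)$. Hence some $\tau$ is fixed by $H$ and has $s_\tau(\zeta,b)\neq0$. The symbol $s_\tau$ is $H$-invariant. If $s_\tau\neq s$, it has smaller rank and we are done by induction. So assume that $s$ is continuous for the $H$-invariant topology $\tau$.

No valuation that induces $\tau$ is compatible. For otherwise its finitely many $H$-conjugates would all induce $\tau$, and the ring generated by their valuation rings would contradict \eqref{eq:nocompatible}. Now take any valuation ring $\Oc$ that induces $\tau$, and a nonzero nonunit $c\in\Oc$ with $1+c\Oc\subset T_s$. A nonzero prime ideal $\mathfrak{p}$ of $\Oc$ that misses $c$ is contained in $c\Oc$, and $\Oc_{\mathfrak{p}}$ would then be compatible. So $c$ lies in every nonzero prime, and $\Oc$ has a smallest nonzero prime. Localizing there gives a valuation $v$ of rank one that induces $\tau$. It is the only such valuation, and therefore $H\subset Z(v)$.

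Since $v$ is not compatible, Proposition \ref{pr:local} shows that the completion $L_v$ is a local field. The symbol $s$ extends to a continuous symbol on $L_v$. By Moore's theorem \cite[Appendix]{Milnor}, every continuous symbol on a nonarchimedean local field factors through the norm residue symbol. So $s$ is a multiple of the $p$th Hilbert symbol. As $G$ fixes $\mu_p$, it follows that $s$ is invariant under $Z(v)$. Writing $b=\tr_H^{Z(v)}(a'')$, we find
\[
0\neq s(\zeta,b)=[Z(v):H]\,s(\zeta,a'').
\]
Hence $Z(v)=H$, and $v$ is the required valuation.
\end{proof}

\section{Independent Norms}\label{sec:norms}

We return to the notation of section \ref{sec:basics}. The aim of this section is to show that each new decomposition group adds a dimension to the group of norms.

\begin{proposition}\label{pr:norms}
Let $m\geq1$ and $J\subset\{0,\dots,m-1\}$. Suppose that for each $j\in J$ the field $L=F_m$ has an admissible valuation $w_j$ with $Z(w_j)=\Gal(L/F_j)$. Then $\dim_{\Fp}N_m\geq|J|$.
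\end{proposition}

\begin{proof}
For $j\in J$ let $P_j\subset F^\times$ be the group of elements that become $p$th powers in the henselization of $F_j$ at $w_j$. This group does not change if $w_j$ is replaced by a conjugate. We will find elements $n_j\in N_{L/F}(L^\times)$ with
\begin{equation}\label{eq:triangular}
n_j\notin P_j,\qquad n_j\in P_i\quad\text{for all }i\in J\text{ with }i>j.
\end{equation}
Their classes in $N_m$ are then independent. Indeed, if $i$ were the largest index to appear in a nontrivial relation, we would get $n_i\in P_i$.

Fix $j$. Let $\Omega$ be the set of all conjugates of the $w_i$ with $i\geq j$, and let $\Omega_0$ consist of the members of $\Omega$ that refine no other member. The set $\Omega_0$ is stable under $G_m$, and its members are pairwise incomparable. It contains $w_j$. For if $w_j$ refines a conjugate $w$ of $w_i$ with $i\geq j$, then $Z(w_j)\subset Z(w)$ forces $i=j$, and hence $w=w_j$.

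Let $\Oc=\bigcap_{w\in\Omega_0}\Oc_w$. By admissibility, the radical of $p^2\mf_w$ is $\mf_w$. So the ideals $p^2\mf_w\cap\Oc$, for $w\in\Omega_0$, are pairwise comaximal. Choose $x\in\Oc$ with
\[
x\equiv\zeta_m\pmod{p^2\mf_{w_j}},\qquad x\equiv1\pmod{p^2\mf_w}\quad\text{for }w\in\Omega_0\setminus\{w_j\},
\]
and put $n_j=N_{L/F}(x)$. Since the stabilizer of $w_j$ is $\Gal(L/F_j)$, we have
\begin{align*}
n_j&\equiv N_{L/F_j}(\zeta_m)=\pm\zeta_j\pmod{p^2\mf_{w_j}},\\
n_j&\equiv1\pmod{p^2\mf_w}\qquad\text{for }w\in\Omega_0\text{ not conjugate to }w_j.
\end{align*}

In a henselian field every element of $1+p^2\mf$ is a $p$th power. The restriction of $w_j$ to $F_j$ extends uniquely to $F_{j+1}=F_j(\sqrt[p]{\zeta_j})$, so $\zeta_j$ is not a $p$th power in the henselization. Hence $n_j\notin P_j$.

Now let $i\in J$ with $i>j$. The valuation $w_i$ refines some $w\in\Omega_0$. After conjugating $w_i$, we may assume that $w$ either equals $w_j$ or is not conjugate to it. Since $\mf_w\subset\mf_{w_i}$, the element $n_j$ is congruent to $\pm\zeta_j$ or to $1$ modulo $p^2\mf_{w_i}$. These are $p$th powers in $F_i$, so $n_j\in P_i$. This proves \eqref{eq:triangular}.
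\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We first dispose of the converse. Groups of type (\ref{it:bounded}) are realized by Theorem \ref{th:bounded}. If $X$ is countable and of type (\ref{it:unbounded}), then each $(p^nX)[p]$ is infinite, as noted in the proof of Corollary \ref{cor:hilb}. So $X$ is realized by Theorem \ref{th:free}.

Now let $F$ contain a primitive $p^*$th root of unity. If $F$ contains all $p$-power roots of unity, then $R=0$ and there is nothing to prove. Otherwise we use the notation of section \ref{sec:basics}. Lemma \ref{le:ulm} shows that $X$ has no summand of order $2$, and \eqref{eq:infres} shows that $D\neq0$. It remains to prove that $o(X)\leq\rank D$ when $R$ is bounded.

In that case $o(X)$ is finite, so we may assume that $\rank D$ is finite too. Let $J=\{j:N_j\neq N_{j+1}\}$. By Lemma \ref{le:ulm} we have $|J|=o(X)$, and for $m\geq1$ large enough
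\[
J\subset\{0,\dots,m-1\},\qquad N_m=D[p].
\]
Put $L=F_m$. By Proposition \ref{pr:norms}, it is enough to find for each $j\in J$ an admissible valuation of $L$ with decomposition group $H=\Gal(L/F_j)$.

Choose $a\in F_j^\times$ such that the class of $b=N_{F_j/F}(a)$ is not in $N_{j+1}$. In $L^\times/p$ we have $b=\tr_H^{G_m}(a)$. Write $(x,y)$ for the Brauer class of the symbol algebra of degree $p$, formed with a fixed primitive $p$th root of unity in $F$. By Lemma \ref{le:notnorm}, the class $(\zeta_j,b)$ is nonzero in $\Br(F_j)[p]$. Choose a linear map $\lambda\colon\Br(F_j)[p]\to\Fp$ that does not vanish on it, and define
\[
s(x,y)=\lambda\bigl(\cor_{L/F_j}(x,y)\bigr)\qquad\text{for }x,y\in L^\times.
\]
This is an $H$-invariant symbol on $L$. By the projection formula,
\[
s(\zeta_m,b)=\lambda\bigl((\pm\zeta_j,b)\bigr)\neq0.
\]

We claim that $s$ has finite rank. For $x,y\in F_{m-1}^\times$ we have $\cor_{L/F_{m-1}}(x,y)=p\cdot(x,y)=0$. Since $j\leq m-1$, it follows that $s$ vanishes on $I\times I$, where $I=F_{m-1}^\times L^{\times p}$. The group $N_m$ is finite, so $L^\times/I$ is finite by Lemma \ref{le:finiteindex}. The radical of $s$ contains the kernel of the map $I\to\Hom(L^\times/I,\Fp)$ defined by $s$, and it therefore has finite index.

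Proposition \ref{pr:valuation} now provides the valuation we need. Hence
\[
o(X)=|J|\leq\dim_{\Fp}N_m=\rank D,
\]
and the proof is complete.\qed

\begin{example*}
Let $p$ be odd. The group $\Z_p\times\prod_{n\geq1}\Z/p^n\Z$, with one cyclic factor of each order, is the Galois group of the maximal abelian $p$-extension of a Hilbertian field containing $\mu_p$. On the other hand, let $n_1<\dots<n_k$ be positive integers, let $\lambda_1,\dots,\lambda_k$ be nonzero cardinals, and let $r\geq0$. Then
\[
\Z_p^{\,r}\times(\Z/p^{n_1}\Z)^{\lambda_1}\times\dots\times(\Z/p^{n_k}\Z)^{\lambda_k}
\]
is the Galois group of the maximal abelian $p$-extension of a field containing a primitive $p$th root of unity if and only if $r\geq k$.
\end{example*}

\end{document}
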